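# A short proof of the Krebs–Straubing characterization of EF+EX

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krebs and Straubing proved that a forest algebra homomorphism is an (EF,EX)-homomorphism if and only if it is nonconfusing. This gives a decidable characterization of the temporal logic EF+EX on finite forests. We give a short, self-contained proof, including the quadratic bound on the nonconfusion parameter and the polynomial-time test. Necessity follows by padding with one forest that has as many subtree types as possible. Sufficiency follows by looking at a smallest bad subforest. Neither direction uses quotient algebras or closure properties of nonconfusion.

## 1. Introduction

**Known results.** Bojańczyk and Walukiewicz [BW06] gave decidable characterizations of the logics EX, EF and EF+EX on finite binary trees. Ésik [E05] obtained related results for ranked trees by algebraic methods. For unranked forests, EF was characterized in [BW08], and the correspondence between temporal logics and wreath products was developed in [BSW12].

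Krebs and Straubing [KS14] proved the characterization of EF+EX on forests, which is Theorem 1 below. Theirs is the only earlier proof of this theorem that I know of. The later treatments in [GI15] and [B20] cover variants of EF alone.

**What is new.** The contribution is a simpler proof. The table shows what it replaces, using the numbering of the arXiv version of [KS14].

| Part | Proof in [KS14] | Proof here |
|---|---|---|
| Necessity | Reachability classes under quotients (Lemma 3), then closure of nonconfusion under quotients and two kinds of wreath product (Lemmas 16–18) | One extremal choice and one induction (§4) |
| Sufficiency | Quotients by ideals, reduction to one subminimal class (Lemma 2), free definite algebras (Proposition 10, Theorem 12), and a case analysis | One minimal-counterexample argument, the same for every class (§5) |
| Algorithm | Nested inductions with cases (Theorem 19) | One recurrence, from the pairing already used for necessity (§6) |

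The main gain is in necessity. Within one reachability class, all forests containing a suitable fixed forest have the same set of subtree types. On these forests EF distinguishes nothing, so only EX has to be considered. This removes the quotient-closure lemma, which [KS14] identifies as the hardest step of that direction.

**Borrowed ideas.** Types and their translation into formulas and wreath products (§3) are standard. Induction along reachability, detection of a lowest point where a class is left, and the fixed-point algorithm come from [BW06, KS14]. The quotient-closure proof in [KS14] also substitutes extremal representatives, chosen there from a minimal reachability class of a covering algebra. Padding with saturated objects is familiar from game arguments, for example [PS15]. The proof of Theorem 1 assumes no result from these papers.

## 2. Definitions and statement

**Forests.** A forest over a finite alphabet $A$ is a finite ordered sum $s=a_1s_1+\dots+a_rs_r$, where $r\ge0$, each $a_i\in A$, and each $s_i$ is a forest. The $a_is_i$ are its *root trees*. A *subtree* consists of a node and all its descendants. A *context* $p$ is a forest with one hole in a leaf position, and $ps$ is the result of filling the hole with $s$.

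For maps $f,g$ on forests, $f$ *determines* $g$ if $f(s)=f(t)$ implies $g(s)=g(t)$. In the terminology of [KS14], $g$ factors through $f$.

**Homomorphisms.** A finite forest algebra $(H,V)$ consists of a finite monoid $(H,+,0)$ and a monoid $V$ of maps $H\to H$ that contains all translations. As in [KS14], $H$ is assumed to be idempotent and commutative.

A homomorphism $\alpha:A^\Delta\to(H,V)$ assigns to each letter $a$ a map $h\mapsto ah$ in $V$. It gives each forest a *value* by the rule $\alpha(\sum a_is_i)=\sum a_i\alpha(s_i)$. Each context $p$ then acts on $H$, with $\alpha(ps)=p\,\alpha(s)$. Reordering or repeating root trees does not change the value.

**Cascades.** For a map $f$ on forests, let $s^f$ be $s$ with the root of each subtree $au$ relabelled $(a,f(u))$. Let $\gamma$ be a homomorphism over $A$ with forest values in $G$, and let $\beta$ be a homomorphism over $A\times G$. Their wreath product is the homomorphism with forest values
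$$(\gamma\otimes\beta)(s)=(\gamma(s),\beta(s^\gamma)).$$
A *cascade* is an iterated wreath product whose factors are of two kinds:

- *1-definite* homomorphisms, whose value depends only on the set of root labels;
- homomorphisms into $\mathcal U_1$. Here the values are $0$ and $\infty$, and each letter acts as the identity or as the constant $\infty$. Such a homomorphism tests whether some node has a label in a given set.

An *(EF,EX)-homomorphism* is a homomorphism determined by a cascade.

**Nonconfusion.** From now on $\alpha$ is onto; otherwise replace $(H,V)$ by the image of $\alpha$. Write $h\le g$ if $h=pg$ for some context $p$. The equivalence classes of this preorder are the *reachability classes*, and they are partially ordered. We compare an element with a class by comparing their classes.

For a class $\Gamma$, define the *tag* of a forest by
$$\alpha_\Gamma(s)=\begin{cases}\alpha(s)&\text{if }\alpha(s)>\Gamma,\\ *&\text{otherwise.}\end{cases}$$
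Define relations $\approx_k$, depending on $\Gamma$, as follows. All forests are $\approx_0$-equivalent. We have $s\approx_{k+1}t$ if every root tree $au$ of either forest has a *partner* in the other, that is, a root tree $av$ with $\alpha_\Gamma(u)=\alpha_\Gamma(v)$ and $u\approx_kv$. In [KS14], $s\approx_kt$ is written $s^{\alpha_\Gamma}\sim_kt^{\alpha_\Gamma}$.

Forests $s,t$ are *$k$-confused in $\Gamma$* if $\alpha(s),\alpha(t)\in\Gamma$ and $s\approx_kt$. The homomorphism $\alpha$ is *nonconfusing with parameter $k$* if, in every class, $k$-confused forests have equal values. It is *nonconfusing* if this holds for some $k>0$.

**Logic.** Forest formulas are Boolean combinations of $\mathbf T$, $\mathsf{EX}\varphi$ and $\mathsf{EF}\varphi$, where $\varphi$ is a tree formula. Tree formulas are Boolean combinations of letters and forest formulas. A tree $au$ satisfies the letter $a$ and no other, and it satisfies a forest formula if $u$ does. A forest satisfies $\mathsf{EX}\varphi$ if some root tree satisfies $\varphi$. It satisfies $\mathsf{EF}\varphi$ if some subtree does.

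**Theorem 1** ([KS14, Theorems 13, 20 and 21(c)]). *Let $\alpha:A^\Delta\to(H,V)$ be as above. The following are equivalent.*

1. *$\alpha$ is an (EF,EX)-homomorphism.*
2. *Every language $\alpha^{-1}(h)$, $h\in H$, is definable in EF+EX.*
3. *$\alpha$ is nonconfusing.*

*If they hold, then $\alpha$ is nonconfusing with parameter $|H|^2$. Given the addition table of $H$ and the actions of the letters, they can be decided in time polynomial in $|A|+|H|$.*

## 3. Types

For a map $f$ on forests, put
$$\mathsf Xf(s)=\{(a,f(u)): au\text{ is a root tree of }s\},$$
$$\mathsf Ff(s)=\{(a,f(u)): au\text{ is a subtree of }s\}.$$
The *$n$-type* of $s$ is defined recursively as
$$\tau_n(s)=\big(\mathsf X\tau_i(s),\mathsf F\tau_i(s)\big)_{0\le i<n}.$$
Thus $\tau_0$ is constant and every $\tau_n$ has finite range. Write $s\equiv_nt$ if $\tau_n(s)=\tau_n(t)$.

For $i\le n$, the map $\tau_n$ determines $\tau_i$. Hence $\mathsf X\tau_n$ determines $\mathsf X\tau_i$, and $\mathsf F\tau_n$ determines $\mathsf F\tau_i$. It follows that
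$$s\equiv_{n+1}t\iff \mathsf X\tau_n(s)=\mathsf X\tau_n(t)\ \text{ and }\ \mathsf F\tau_n(s)=\mathsf F\tau_n(t).\tag{1}$$

**Lemma 2.**

*(a) Every cascade is determined by some $\tau_n$, and every $\tau_n$ is determined by some cascade.*

*(b) A language is definable in EF+EX if and only if it is a union of $\equiv_n$-classes for some $n$.*

*Proof.* (a) The set of root labels of $s^\gamma$ is $\mathsf X\gamma(s)$, and the set of all its labels is $\mathsf F\gamma(s)$. So if $\tau_n$ determines $\gamma$, then $\tau_{n+1}$ determines $\gamma\otimes\beta$ for either kind of factor $\beta$. Induction on the number of factors gives the first assertion.

For the second, the case $n=0$ is trivial. Suppose a cascade $\gamma$ with values in $G$ determines $\tau_n$. Append the 1-definite factor that computes the set of root labels: its values are subsets of $A\times G$ under union, and a letter $c$ acts as the constant $\{c\}$. Then, for each $c\in A\times G$, append a $\mathcal U_1$ factor that tests whether $c$ occurs. Each new factor reads only the $A\times G$ part of its labels. The resulting cascade determines $\mathsf X\gamma$ and $\mathsf F\gamma$, hence $\tau_{n+1}$ by (1).

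(b) If $\tau_n$ determines the truth of forest formulas of operator depth at most $n$, then $(a,\tau_n(u))$ determines the truth on $au$ of tree formulas of that depth. By (1), $\tau_{n+1}$ then determines the truth of forest formulas of depth at most $n+1$. This proves "only if" by induction.

Conversely, suppose each $n$-type $\sigma$ is defined by a formula $\varphi_\sigma$. By (1), each $(n+1)$-type is defined by a Boolean combination of the formulas $\mathsf{EX}(a\wedge\varphi_\sigma)$ and $\mathsf{EF}(a\wedge\varphi_\sigma)$. ∎

Conditions 1 and 2 of Theorem 1 therefore both say that *some $\tau_n$ determines $\alpha$*. The next two sections show that this is equivalent to nonconfusion.

## 4. Necessity

We first unfold the definition of confusion by one level.

**Lemma 3.** *Let $s,t$ be $(j+1)$-confused in $\Gamma$. After reordering and repeating root trees, we can write*
$$s=\sum_ia_is_i,\qquad t=\sum_ia_it_i,$$
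*where for each $i$ either $\alpha(s_i)=\alpha(t_i)$, or $s_i,t_i$ are $j$-confused in $\Gamma$.*

*Proof.* List all pairs $(a_is_i,a_it_i)$ of partners. Every root tree occurs in the list. The forests $s_i,t_i$ have values $\ge\Gamma$ and equal tags. So their values either are equal or both lie in $\Gamma$. Also $s_i\approx_jt_i$. ∎

**Proposition 4.** *If $\tau_n$ determines $\alpha$, then $\alpha$ is nonconfusing with parameter $n$.*

*Proof.* Fix a class $\Gamma$. Among the forests with value in $\Gamma$, choose $w$ so that the set $\mathsf F\tau_n(w)$ is as large as possible. Call a forest *full* if it has the form $pw$ and its value lies in $\Gamma$. Full forests have two properties.

- Every $h\in\Gamma$ is the value of a full forest, because $h$ is reachable from $\alpha(w)$.
- All full forests have the same set $\mathsf F\tau_n$. Indeed $\mathsf F\tau_n(pw)\supseteq\mathsf F\tau_n(w)$, and maximality forces equality. Hence they also have the same set $\mathsf F\tau_j$ for each $j\le n$.

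**Claim.** *If $j\le n$ and $s,t$ are $j$-confused in $\Gamma$, then there are full forests $s'\equiv_jt'$ with $\alpha(s')=\alpha(s)$ and $\alpha(t')=\alpha(t)$.*

For $j=0$, take any full forests with these values. Assume the claim for some $j<n$, and let $s,t$ be $(j+1)$-confused. If $\alpha(s)=\alpha(t)$, take for both $s'$ and $t'$ one full forest of that value.

Otherwise write $s$ and $t$ as in Lemma 3. When $\alpha(s_i)=\alpha(t_i)$, put $s_i'=t_i'=s_i$. For every other $i$, the induction hypothesis gives full forests $s_i'\equiv_jt_i'$ with the values of $s_i$ and $t_i$. This second case occurs at least once, since $\alpha(s)\ne\alpha(t)$. Put
$$s'=\sum_ia_is_i',\qquad t'=\sum_ia_it_i'.$$
These forests have the values of $s$ and $t$, and each contains a full forest. So both are full, and $\mathsf F\tau_j(s')=\mathsf F\tau_j(t')$. By construction, $\mathsf X\tau_j(s')=\mathsf X\tau_j(t')$. Now (1) gives $s'\equiv_{j+1}t'$, which proves the claim.

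Take $j=n$. Since $\tau_n$ determines $\alpha$, we get $\alpha(s)=\alpha(s')=\alpha(t')=\alpha(t)$. ∎

## 5. Sufficiency

**Proposition 5.** *If $\alpha$ is nonconfusing with parameter $k$, then $\tau_{(k+2)|H|}$ determines $\alpha$.*

*Proof.* Let $d(\Gamma)\le|H|$ be the number of classes $\ge\Gamma$. We prove by induction on $d(\Gamma)$ that
$$\alpha(s)\in\Gamma\ \text{ and }\ s\equiv_{(k+2)d(\Gamma)}t\quad\Longrightarrow\quad\alpha(s)=\alpha(t).\tag{2}$$
Put $n=(k+2)(d(\Gamma)-1)$ and $m=n+k$, so that the index in (2) is $m+2$. By the induction hypothesis for the classes above $\Gamma$, the map $\tau_n$ determines the tag $\alpha_\Gamma$. (If there are no such classes, the tag is constant.) Call a forest *good* if its value is $\ge\Gamma$, and *bad* otherwise.

**Step 1.** *If $s,t$ are good and $s\equiv_mt$, then $\alpha(s)=\alpha(t)$.*

Since $\tau_n$ determines tags, (1) and induction on $j$ show that $\equiv_{n+j}$ implies $\approx_j$. So $s$ and $t$ have equal tags, and $s\approx_kt$. Either they have the same value above $\Gamma$, or they are $k$-confused in $\Gamma$ and nonconfusion applies.

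**Step 2.** *If $s$ is good and $s\equiv_{m+2}t$, then $t$ is good.*

A *part* of a forest is the forest itself, or any $u$ such that some $au$ is one of its subtrees. Every part of a good forest is good.

Suppose $t$ is bad, and let $v$ be a bad part of $t$ with the fewest nodes. There is a part $u$ of $s$ with $u\equiv_{m+1}v$: take $u=s$ if $v=t$, and otherwise use $\mathsf F\tau_{m+1}(s)=\mathsf F\tau_{m+1}(t)$. In particular,
$$\mathsf X\tau_m(u)=\mathsf X\tau_m(v).$$
For each root tree $au'$ of $u$, the forest $u'$ is good because it is a part of $s$. For each root tree $av'$ of $v$, the forest $v'$ is good by minimality. Step 1 therefore turns the last equality into $\mathsf X\alpha(u)=\mathsf X\alpha(v)$. Summing $ah$ over the pairs $(a,h)$ in this set gives $\alpha(u)=\alpha(v)$. This is a contradiction, because $u$ is good and $v$ is bad.

Steps 2 and 1 together give (2). ∎

This proves that conditions 1–3 of Theorem 1 are equivalent.

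## 6. The parameter bound and the algorithm

Fix a class $\Gamma$. Let $D$ be the diagonal of $H\times H$, and put
$$R_j=\{(\alpha(s),\alpha(t)): s,t\text{ are }j\text{-confused in }\Gamma\}.$$
Write $\langle S\rangle$ for the additive submonoid of $H\times H$ generated by $S$. Then $R_0=\Gamma\times\Gamma$, and
$$R_{j+1}=(\Gamma\times\Gamma)\cap\big\langle(ah,ah'):a\in A,\ (h,h')\in R_j\cup D\big\rangle.\tag{3}$$
The inclusion $\subseteq$ is Lemma 3. For $\supseteq$, take a pair $\sum_i(a_ih_i,a_ih_i')$ in the right side. Each $(h_i,h_i')$ is the pair of values of two forests $s_i\approx_jt_i$ with equal tags; for a pair in $D$, take $s_i=t_i$. The forests $\sum a_is_i$ and $\sum a_it_i$ are then $(j+1)$-confused.

The right side of (3) is monotone in $R_j$, and $R_1\subseteq R_0$. So the sequence decreases, and it is constant from its first repetition on. Hence $R_{|H|^2}\subseteq R_k$ for every $k$. Nonconfusion with parameter $k$ says that $R_k\subseteq D$ for every class. If any parameter works, then $|H|^2$ works.

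The reachability classes are the strongly connected components of the graph on $H$ with edges $h\to ah$ and $h\to h+g$. For each class, iterate (3) at most $|H|^2$ times and test inclusion in $D$. Each iteration computes a generated submonoid of a monoid with $|H|^2$ elements. The total time is polynomial in $|A|+|H|$. This completes the proof of Theorem 1. ∎

## 7. Consequence for languages

We use the basic properties of the syntactic morphism $\mu_L:A^\Delta\to(H_L,V_L)$ of a forest language $L$ [BW08]. It is onto, it recognizes $L$, and it is determined by every homomorphism that recognizes $L$. It can be computed from a finite automaton for $L$.

**Corollary 6.** *A forest language $L$ is definable in EF+EX if and only if $H_L$ is finite, idempotent and commutative and $\mu_L$ is nonconfusing. Given an automaton for $L$, one can decide this and compute a defining formula when one exists.*

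*Proof.* If $L$ is definable, Lemma 2 gives a cascade that recognizes $L$ and therefore determines $\mu_L$. So $H_L$ is finite, idempotent and commutative, and $\mu_L$ is nonconfusing by Theorem 1. The converse and decidability also follow from Theorem 1.

To find a formula, put $N=(|H_L|^2+2)|H_L|$. By Proposition 5, $\tau_N$ determines $\mu_L$. The $N$-types of $s+t$ and $as$ are computable from $a$ and the $N$-types of $s$ and $t$. So we can generate all pairs $(\tau_N(s),\mu_L(s))$, starting from the empty forest. Take the disjunction of the formulas from Lemma 2(b) for the types paired with accepting values. ∎

## Appendix. The one-operator logics

Theorem 21 of [KS14] also covers EF and EX separately. These cases are not needed above, but the same method proves them.

Define $\tau_n^{\mathsf F}$ and $\tau_n^{\mathsf X}$ by keeping only one operator in the definition of types. Lemma 2 holds with the same proof for $\tau_n^{\mathsf F}$, $\mathcal U_1$ factors and EF. It likewise holds for $\tau_n^{\mathsf X}$, 1-definite factors and EX. The passage to languages and formulas is as in §7. It remains to characterize when these types determine $\alpha$.

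**EF.** *Some $\tau_n^{\mathsf F}$ determines $\alpha$ if and only if $ph+h=ph$ for all contexts $p$ and all $h\in H$.*

The forests $ps+s$ and $ps$ have the same subtrees, so the identity is necessary.

Assume the identity. Then $g\ge h$ is equivalent to $g+h=h$. So classes are singletons, and the elements $\ge h$ are closed under finite sums. Follow §5 with $\Gamma=\{h\}$, assuming inductively that $\tau_n^{\mathsf F}$ determines tags. It then determines the values of good forests.

Let $\alpha(s)=h$ and $\tau_{n+1}^{\mathsf F}(s)=\tau_{n+1}^{\mathsf F}(t)$, and suppose $v$ is a smallest bad part of $t$. For each root tree $av'$ of $v$, there is a subtree $au'$ of $s$ with $\tau_n^{\mathsf F}(u')=\tau_n^{\mathsf F}(v')$. Both $u'$ and $v'$ are good, so $\alpha(av')=\alpha(au')\ge h$. Summing shows that $v$ is good, a contradiction. So $t$ is good and $\alpha(t)=h$, which completes the induction. The identity is decidable because $V$ is finite. ∎

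**EX.** *The map $\tau_k^{\mathsf X}$ determines $\alpha$ if and only if $\alpha$ is $k$-definite, that is, $\alpha(ps)=\alpha(pt)$ whenever the hole of $p$ has at least $k$ proper ancestors.*

Let $s|_k$ consist of the top $k$ levels of $s$. By induction on $k$, the type $\tau_k^{\mathsf X}(s)$ records exactly $s|_k$ up to reordering and repeating sibling subtrees. For $p$ as in the statement, $(ps)|_k=(pt)|_k$, which gives necessity. If $\alpha$ is $k$-definite, deleting subtrees one at a time gives $\alpha(s)=\alpha(s|_k)$, which gives sufficiency.

To decide whether some $k$ works, iterate $R\mapsto\langle(ah,ah'):a\in A,\ (h,h')\in R\rangle$ from $H\times H$. As in §6, the sequence decreases, and its $k$-th term consists of the value pairs of forests with equal $\tau_k^{\mathsf X}$. Test whether it reaches $D$. ∎
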